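\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\NC}{\mathcal{N}}

\begin{document}

\title[Symmetric Homology Operations by Concatenation]
{Operations in Symmetric Homology by Concatenation of Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Ault proved that the standard simplicial module computing the
  symmetric homology $HS_*(A)$ of a unital associative algebra is an
  $E_\infty$ algebra, so that $HS_*(A)$ carries a graded commutative
  product and Dyer-Lashof operations.  We give a short, direct proof,
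  valid over every commutative ground ring.  A simplex is regarded as
  a string of finite sets with an arbitrary total order on each set.
  The Barratt-Eccles operad then acts by taking disjoint unions and
  concatenating the orders.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.intro}

The aim of this note is to reprove, from the definitions, the main
theorem of Ault~\cite{A2}: for any unital associative algebra $A$ over
a commutative ring $k$, the Barratt-Eccles operad acts on the standard
simplicial module $CA_*$ that computes $HS_*(A)$.  This is
Theorem~\ref{thm.main} below.  The Dyer-Lashof operations and the
Pontryagin product follow in Theorems~\ref{thm.operations}
and~\ref{thm.product}.

The proof rests on one observation.  A $q$-simplex of $CA_*$ involves
a string of $q+1$ numbered finite sets, and a numbering is the same
thing as a total order.  If the orders are recorded as separate data,
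they have no relation to the arrows of the string.  A $q$-simplex of
the operad is also a list of $q+1$ total orders.  We can therefore let
the operad act on the orders alone, one level at a time, while the
arrows and the tensors are simply placed side by side.  The
associativity of the action is then the associativity of
concatenation.

Symmetric homology comes from the crossed simplicial groups of
Fiedorowicz and Loday~\cite{FL} and the bar construction of
Fiedorowicz~\cite{F}.  Its $E_\infty$ structure was announced by Ault
and Fiedorowicz~\cite{AF}.  The proof in~\cite{A2} starts from the
fact that the indexing category $\Delta S_+$ is permutative, and from
May's theorem~\cite{M2} that the Barratt-Eccles operad acts on any
permutative category.  It then builds an operad-module out of
under-categories, applies a Schur functor, and passes to a quotient.
Graves~\cite{G} follows the same plan for hyperoctahedral homology.
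Berest and Ramadoss~\cite[\S 2.1]{BR} give a brief account of the
operad-module in terms of linear orders, again by way of the action on
a permutative category.  A shorter route is to adapt the action on
homotopy colimits found by Schlichtkrull~\cite[Prop.~6.5]{S} and
Richter and Sagave~\cite[Thm.~2.13]{RS}.  On that route one shows that
$\Delta S_+$ is permutative and that the bar construction is symmetric
monoidal, invokes May's theorem, and checks that the permuted
coefficients are compatible with the faces and the operad axioms.
There is also an $\infty$-categorical construction~\cite{ACGMP}.  It
uses derived tensor powers, and so does not recover $HS_*(A)$ for all
non-flat $A$ (see~\cite[\S 1]{BR}).

The action constructed here is Ault's (Remark~\ref{rmk.compare}), and
our contribution is its verification.  This needs no permutative
structure, no coherence theorem, no identity among block permutations,
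and no operad-module.  The ingredients are familiar.  Noncommutative
sets are taken from Pirashvili and Richter~\cite{PR}, the description
of the operad by total orders is standard (see~\cite[\S 6]{BM}), and
treating a numbering as extra structure on a finite set is the
viewpoint of Joyal's species~\cite{J}.

\subsection{Symmetric Homology}\label{sub.HS}

Put $[n] = \{0, \ldots, n\}$ and $[-1] = \emptyset$.  The category
$\Delta S$ has objects $[n]$, $n \geq 0$.  A morphism $[n] \to [m]$ is
a pair $(\phi, \gamma)$ consisting of a non-decreasing map $\phi
\colon [n] \to [m]$ and a permutation $\gamma$ of $[n]$.  Adjoining
$[-1]$ as an initial object gives $\Delta S_+$.  The symmetric bar
construction is the functor $B^{sym}A \colon [n] \mapsto A^{\otimes
(n+1)}$ on $\Delta S_+$.  The morphism $(\phi, \gamma)$ acts by
rearranging $a_0 \otimes \cdots \otimes a_n$ as $a_{\gamma(0)} \otimes
\cdots \otimes a_{\gamma(n)}$ and then multiplying the factors whose
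positions have the same image under $\phi$.  An empty product is $1$.
By definition,
\[
  HS_*(A) = \mathrm{Tor}_*^{\Delta S}(\underline{k}, B^{sym}A),
\]
where $\underline{k}$ is the constant functor.

The standard simplicial module is $CA_* = k[N(- \setminus \Delta S_+)]
\otimes_{\Delta S_+} B^{sym}A$.  By the Yoneda lemma,
\begin{equation}\label{eqn.CA}
  CA_q = \bigoplus_{[n_0] \to \cdots \to [n_q]} A^{\otimes (n_0+1)},
\end{equation}
the sum being over strings of morphisms in $\Delta S_+$.  For a
non-decreasing map $\alpha \colon [r] \to [q]$, the simplicial
operator $\alpha^*$ keeps the objects $[n_{\alpha(0)}], \ldots,
[n_{\alpha(r)}]$, joins them by the composite arrows, and pushes the
tensor forward along $[n_0] \to [n_{\alpha(0)}]$.  The homology of
$CA_*$ is $HS_*(A)$~\cite{A1}; we recall why in Lemma~\ref{lem.plus}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Notational Conventions}\label{sub.notation}

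All sets $J$, $L$, $X$, $Y$ below are finite and may be empty, and
{\it order} means total order.  Superscripts index the members of a
family.

\begin{enumerate}
  \item {\it Concatenation:} Let $\omega$ be an order on $J$, and let
    $\lambda^j$ be an order on $X^j$ for each $j \in J$.  Then
    $\omega\{\lambda^j\}_j$ is the order on $\coprod_j X^j$ that
    compares pairs $(j,x)$ first by $\omega$ and then, within $X^j$,
    by $\lambda^j$.  For orders $\nu^j$ on $L^j$ and $\lambda^{jl}$ on
    $X^{jl}$, where $l \in L^j$, we have
    \begin{equation}\label{eqn.concat}
      \omega\big\{\nu^j\{\lambda^{jl}\}_l\big\}_j =
      \big(\omega\{\nu^j\}_j\big)\{\lambda^{jl}\}_{(j,l)},
    \end{equation}
    since each side compares triples $(j,l,x)$ by $j$, then by $l$,
    then by $x$.
  \item {\it Tuples of orders:} Concatenation of $(q+1)$-tuples of
    orders is performed in each coordinate separately.  If $\lambda =
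    (\lambda_0, \ldots, \lambda_q)$ and $\alpha \colon [r] \to [q]$,
    then $\lambda\alpha = (\lambda_{\alpha(0)}, \ldots,
    \lambda_{\alpha(r)})$.
  \item {\it Tensors:} $A^{\otimes X}$ is the tensor product over $k$
    of copies of $A$ indexed by $X$, with $A^{\otimes \emptyset} = k$.
    Elements $a^j \in A^{\otimes X^j}$ have a product $\bigotimes_j
    a^j \in A^{\otimes \coprod_j X^j}$, which is multilinear in the
    $a^j$.  No order on $X$ or $J$ is involved.
\end{enumerate}

\subsection{Noncommutative Sets}\label{sub.noncomm}

Let $\NC$ be the category whose objects are all finite sets, and whose
morphisms $f \colon X \to Y$ are set maps with an order on each fiber.
The fiber of a composite $gf$ over $z$ is the union of the fibers
$f^{-1}(y)$ for $y \in g^{-1}(z)$, and it is ordered by concatenation.
A bijection is a morphism of $\NC$ in exactly one way.  The assignment
$X \mapsto A^{\otimes X}$ is a functor on $\NC$, with
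\[
  f_*\Big(\bigotimes_{x \in X} a_x\Big) = \bigotimes_{y \in Y}
  \Big(\prod_{x \in f^{-1}(y)} a_x\Big),
\]
where each product is taken in the order of its fiber.

As in~\cite{PR}, we regard $\Delta S_+$ as the full subcategory of
$\NC$ on the sets $[n]$.  The pair $(\phi, \gamma)$ corresponds to the
map $f = \phi\gamma^{-1}$, with its fibers ordered as in the list
$\gamma(0), \ldots, \gamma(n)$.  One recovers this list by reading the
fibers in turn.  Under this bijection $B^{sym}A$ sends $f$ to $f_*$.
The two composition laws agree, because $f$ can be read off from
$f_*(x_0 \otimes \cdots \otimes x_n)$ when $A$ is the free ring
$\Z\langle x_0, \ldots, x_n \rangle$.

Morphisms $f^j \colon X^j \to Y^j$ have a disjoint union $\coprod_j
f^j$, whose ordered fiber over $(j,y)$ is that of $f^j$ over $y$.
Composites and the maps $f_*$ are both computed one fiber at a time,
so
\begin{equation}\label{eqn.union}
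  \Big(\coprod_j g^j\Big)\Big(\coprod_j f^j\Big) = \coprod_j g^jf^j,
  \qquad
  \Big(\coprod_j f^j\Big)_*\Big(\bigotimes_j a^j\Big) =
  \bigotimes_j f^j_*a^j.
\end{equation}

The next fact, from~\cite{A1}, is needed only to identify the homology
of $CA_*$.

\begin{lemma}\label{lem.plus}
  There is a natural isomorphism $H_*(CA_*) \cong HS_*(A)$.
\end{lemma}
\begin{proof}
  Let $\mathscr{C}$ be $\Delta S$ or $\Delta S_+$, and let $c$ be an
  object of $\Delta S_+$.  The category $c \setminus \mathscr{C}$ of
  arrows from $c$ to objects of $\mathscr{C}$ has an initial object,
  except that $[-1] \setminus \Delta S = \Delta S$.  This last
  category is contractible too, since the inclusions $[n] \to [n]
  \sqcup [0] \gets [0]$ are natural in $[n]$.  So for both choices of
  $\mathscr{C}$, the complex $k[N(- \setminus \mathscr{C})]$ resolves
  $\underline{k}$ by sums of representable $\Delta
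  S_+^{\mathrm{op}}$-modules.  Tensoring these two projective
  resolutions with $B^{sym}A$ shows that $CA_*$ has the same homology
  as the part of~(\ref{eqn.CA}) indexed by strings in $\Delta S$.
  That part is the standard complex for $\mathrm{Tor}_*^{\Delta
  S}(\underline{k}, B^{sym}A)$.
\end{proof}

\subsection{The Barratt-Eccles Operad and its Algebras}\label{sub.operad}

Let $\D(J)_q$ be the set of tuples $\omega = (\omega_0, \ldots,
\omega_q)$ of orders on $J$, with simplicial operators $\omega \mapsto
\omega\alpha$.  A bijection $\pi \colon J' \to J$ acts by pulling back
orders, and the operad composition is concatenation, $(\omega,
(\nu^j)_j) \mapsto \omega\{\nu^j\}_j$.  This is the Barratt-Eccles
operad~\cite{BE}.  To recover its usual form, write $\D(m) = \D(\{1,
\ldots, m\})$ and identify an order with the permutation sending each
element to its rank.  Then $\D(m)$ is the contractible free
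$\Sigma_m$-complex $E\Sigma_m$, so $\D$ is an $E_\infty$ operad.  Its
linearization $k[\D]$ is the operad $\D_{\mathbf{Mod}}$ of~\cite{A2}.

A $k[\D]$-algebra is a simplicial $k$-module $V$ with a multilinear
map $\theta_\omega \colon (V_q)^J \to V_q$ for each $\omega \in
\D(J)_q$, subject to the following conditions.
\begin{enumerate}
  \item[(S)] {\it Simpliciality:} $\alpha^*\theta_\omega(x^j)_j =
    \theta_{\omega\alpha}(\alpha^*x^j)_j$ for every non-decreasing
    $\alpha \colon [r] \to [q]$.
  \item[(U)] {\it Unit:} $\theta_\omega$ is the identity if $J$ has
    one element.
  \item[(E)] {\it Equivariance:} $\theta_{\pi^*\omega}(x^{\pi(j)})_{j
    \in J'} = \theta_\omega(x^j)_{j \in J}$ for every bijection $\pi
    \colon J' \to J$.
  \item[(A)] {\it Associativity:}
    $\theta_\omega\big(\theta_{\nu^j}(x^{jl})_l\big)_j =
    \theta_{\omega\{\nu^j\}_j}(x^{jl})_{(j,l)}$ for all $\nu^j \in
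    \D(L^j)_q$.
\end{enumerate}
On the sets $\{1, \ldots, m\}$, $m \geq 0$, these are the usual axioms
for an algebra over an operad, with structure maps $k[\D(m)] \otimes
V^{\otimes m} \to V$.

\section{Operad Structure on the Standard Chains}\label{sec.structure}

\subsection{Ordered Towers}\label{sub.towers}

A {\it tower} $X$ is a string $X_0 \stackrel{f_1}{\to} \cdots
\stackrel{f_q}{\to} X_q$ in $\NC$, that is, a functor from the poset
$[q]$ to $\NC$.  An {\it ordered tower} $(X, \lambda)$ has in addition
an order $\lambda_i$ on each level $X_i$.  We stress that the
$\lambda_i$ are arbitrary.  They need not be compatible with the maps
$f_i$ or with the orders on their fibers.  An {\it isomorphism} of
ordered towers is a family of bijections $v_i \colon X_i \to X_i'$
that commute with the arrows in $\NC$ and carry $\lambda_i$ to
$\lambda_i'$.

Call an ordered tower {\it standard} if each level is some $[n_i]$
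with its usual order.  The standard towers are exactly the strings
indexing~(\ref{eqn.CA}).  Any ordered tower $(X, \lambda)$ has a
unique isomorphism $u$ to a standard one: $u_i \colon X_i \to [n_i]$
numbers the elements in the order $\lambda_i$, and the new arrows are
$u_if_iu_{i-1}^{-1}$.  For $a \in A^{\otimes X_0}$, let
\[
  \langle X, \lambda, a \rangle \in CA_q
\]
be the element $(u_0)_*a$ of the summand indexed by this standard
tower.  These symbols are linear in $a$, and they span $CA_q$.

\begin{lemma}\label{lem.symbols}
  The symbols obey the following two rules.
  \begin{enumerate}
    \item[(a)] If $v \colon (X, \lambda) \to (X', \lambda')$ is an
      isomorphism, then $\langle X, \lambda, a \rangle = \langle X',
      \lambda', (v_0)_*a \rangle$.
    \item[(b)] If $\alpha \colon [r] \to [q]$ is non-decreasing, then
      $\alpha^*\langle X, \lambda, a \rangle = \langle X\alpha,
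      \lambda\alpha, f_*a \rangle$, where $f \colon X_0 \to
      X_{\alpha(0)}$ is the composite arrow of $X$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (a), the two numberings satisfy $u = u'v$ by uniqueness.  For
  (b), the numbering of $(X\alpha, \lambda\alpha)$ consists of the
  maps $u_{\alpha(i)}$.  So both sides lie in the same summand, where
  they equal $(u_{\alpha(0)}fu_0^{-1})_*(u_0)_*a =
  (u_{\alpha(0)})_*f_*a$.
\end{proof}

\subsection{Operad-algebra Structure}\label{sub.action}

\begin{theorem}\label{thm.main}
  Let $A$ be a unital associative algebra over a commutative ring $k$.
  The formula
  \begin{equation}\label{eqn.theta}
    \theta_\omega\big(\langle X^j, \lambda^j, a^j \rangle\big)_{j \in J}
    = \Big\langle \coprod_j X^j,\ \omega\{\lambda^j\}_j,\
    \bigotimes_j a^j \Big\rangle
  \end{equation}
  makes $CA_*$ a $k[\D]$-algebra, naturally in $A$.  In particular,
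  $CA_*$ is an $E_\infty$ algebra in simplicial $k$-modules.
\end{theorem}
\begin{proof}
  Take~(\ref{eqn.theta}) as the definition when all the $(X^j,
  \lambda^j)$ are standard.  The right side is multilinear in the
  $a^j$, so this defines a multilinear map on the direct
  sum~(\ref{eqn.CA}).  Now let the ordered towers be arbitrary, with
  numberings $u^j$.  The bijections $\coprod_j u^j_i$ preserve the
  concatenated orders.  By~(\ref{eqn.union}), they commute with the
  arrows and carry $\bigotimes_j a^j$ to $\bigotimes_j (u^j_0)_*a^j$.
  Lemma~\ref{lem.symbols}(a) therefore shows that~(\ref{eqn.theta})
  holds for all symbols.  It suffices to check the axioms on symbols.

  For (S), let $f^j \colon X^j_0 \to X^j_{\alpha(0)}$ be the composite
  arrows.  By Lemma~\ref{lem.symbols}(b) and~(\ref{eqn.union}), both
  sides are equal to
  \[
    \Big\langle \coprod_j X^j\alpha,\
    (\omega\alpha)\{\lambda^j\alpha\}_j,\ \bigotimes_j f^j_*a^j
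    \Big\rangle.
  \]

  For (U), (E) and (A), expand both sides by~(\ref{eqn.theta}).  The
  levels of the left side are matched with those of the right side by
  the respective bijections
  \[
    (j,x) \mapsto x, \qquad (j,x) \mapsto (\pi(j),x), \qquad
    (j,(l,x)) \mapsto ((j,l),x).
  \]
  Each of these is the identity on every summand of the disjoint
  union, so it commutes with the arrows and matches the two tensors.
  The first two preserve the orders by the definition of
  concatenation, and the third does so by~(\ref{eqn.concat}).  The two
  sides are thus equal by Lemma~\ref{lem.symbols}(a).

  Finally, a homomorphism of algebras changes only the last entry of a
  symbol, and it commutes with $\bigotimes_j$.  This gives naturality.
\end{proof}

\begin{example}
  Let $x = ([1] \to [0];\, a \otimes b)$, with the fiber in its usual
  order, and let $y = ([0] \to [0];\, c)$.  Take $\omega_0 = (1<2)$
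  and $\omega_1 = (2<1)$.  In $\theta_\omega(x,y)$, level $0$ lists
  $x$ before $y$ and level $1$ lists $y$ before $x$.  The result is
  $([2] \to [1];\, a \otimes b \otimes c)$, where the fibers over $0$
  and $1$ are $(2)$ and $(0<1)$.  This is an edge from $a \otimes b
  \otimes c$ to $c \otimes ab$.
\end{example}

\begin{remark}\label{rmk.compare}
  To compare with~\cite[\S\S 3.2--3.4]{A2}, let $J = \{1, \ldots,
  m\}$, take standard towers with arrows $f^j_i$, and let $\sigma_i
  \in \Sigma_m$ correspond to $\omega_i$.  If the summands of
  $\coprod_j X^j_i$ are first laid out in the order $1, \ldots, m$,
  then the numbering $u_i$ is the block permutation induced by
  $\sigma_i$.  So~(\ref{eqn.theta}) has arrows $u_i(f^1_i \sqcup
  \cdots \sqcup f^m_i)u_{i-1}^{-1}$ and tensor $a^{\sigma_0^{-1}(1)}
  \otimes \cdots \otimes a^{\sigma_0^{-1}(m)}$.  This is Ault's
  structure map.  The operations below are therefore the ones studied
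  in~\cite{A2} and~\cite{BR}.
\end{remark}

The passage to homology uses the same two classical results about
$E_\infty$ algebras as~\cite{A2}.  First, the normalized chain functor
from simplicial $k$-modules to complexes is lax symmetric monoidal by
means of the shuffle map (see~\cite[VIII.8]{ML}).  Second, let
$\mathscr{E}$ be an operad of $\F_p$-complexes in which each
$\mathscr{E}(m)$ is a free $\F_p[\Sigma_m]$-resolution of $\F_p$.
Then the homology of an $\mathscr{E}$-algebra has natural Dyer-Lashof
operations $Q^s$, of degree $s$ for $p = 2$ and of degree $2s(p-1)$
for odd $p$, and these satisfy the Cartan formula and the Adem
relations (\cite{M1}; \cite[Part~I, \S 7]{KM}).

\begin{theorem}\label{thm.operations}
  If $k = \F_p$, then $HS_*(A)$ has Dyer-Lashof operations, natural in
  $A$.
\end{theorem}
\begin{proof}
  Let $\mathscr{E}$ be the normalization of $k[\D]$.  Each
  $\mathscr{E}(m)$ is a free resolution of $k$, since $\D(m)$ is
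  contractible and $\Sigma_m$ acts freely on it.  By
  Theorem~\ref{thm.main} and the first result quoted, the
  normalization of $CA_*$ is an $\mathscr{E}$-algebra.  Apply the
  second result and Lemma~\ref{lem.plus}.
\end{proof}

\section{Product Structure}\label{sec.product}

\subsection{The Pontryagin Product}

The ground ring $k$ is again arbitrary.

\begin{theorem}\label{thm.product}
  $HS_*(A)$ is naturally a unital, associative, graded commutative
  $k$-algebra.
\end{theorem}
\begin{proof}
  For $x, y \in CA_q$ put $xy = \theta_\omega(x,y)$, where every
  $\omega_i$ is the order $1<2$.  By (S), this is a simplicial map.
  By (U), (E) and (A), both $(xy)z$ and $x(yz)$ are given by the
  constant order $1<2<3$, and the operation for $J = \emptyset$ is a
  two-sided unit.  Composing with the shuffle map gives a unital
  associative product on homology.

  By (E), the constant order $2<1$ gives the map $(x,y) \mapsto yx$.
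  The edge of $\D(2)$ joining the two orders gives a simplicial
  homotopy between this map and $(x,y) \mapsto xy$.  Since the shuffle
  map is symmetric, the product on homology is graded commutative.
\end{proof}

\subsection{Degree Zero}

We finish by recovering two further results of~\cite{A1,A2}.  Let
$A_{ab}$ be the quotient of $A$ by the ideal generated by all
commutators.

\begin{corollary}
  $HS_0(A) \cong A_{ab}$ as algebras.  If $A_{ab} = 0$, then $HS_*(A)
  = 0$ in every degree.
\end{corollary}
\begin{proof}
  Let $\iota \colon A \to HS_0(A)$ be induced by the summand of $CA_0$
  indexed by $[0]$.  For an ordered set $(X, \lambda)$, the morphism
  $X \to [0]$ with fiber order $\lambda$ gives an edge showing that
  $\langle X, \lambda, \bigotimes_x a_x \rangle$ represents
  $\iota(\prod_x a_x)$.  Hence $\iota$ is surjective.  The cases $X =
  \emptyset$ and $X = \{1,2\}$ show that it is a homomorphism of
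  unital algebras, so it factors through $A_{ab}$ by
  Theorem~\ref{thm.product}.  Multiplying all tensor factors gives a
  map $CA_0 \to A_{ab}$ that agrees on the two ends of every edge.
  This induces a left inverse of $A_{ab} \to HS_0(A)$, which is
  therefore an isomorphism.  If $A_{ab} = 0$, then $1 = 0$ in the
  algebra $HS_*(A)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGMP} G.~Angelini-Knoll, D.~Chan, T.~Gerhardt, M.~Merling
  and M.~P\'eroux, \emph{Topological symmetric and braid homologies},
  arXiv:2605.22946.

\bibitem{A1} S.~V.~Ault, \emph{Symmetric homology of algebras},
  Algebr. Geom. Topol. \textbf{10} (2010), 2343--2408.

\bibitem{A2} S.~V.~Ault, \emph{Homology operations in symmetric
  homology}, Homology Homotopy Appl. \textbf{16} (2014);
  arXiv:0904.1023.

\bibitem{AF} S.~Ault and Z.~Fiedorowicz, \emph{Symmetric homology of
  algebras}, arXiv:0708.1575.

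\bibitem{BE} M.~G.~Barratt and P.~J.~Eccles,
  \emph{$\Gamma^+$-structures I}, Topology \textbf{13} (1974).

\bibitem{BR} Yu.~Berest and A.~C.~Ramadoss, \emph{Symmetric homology
  over arbitrary rings}, arXiv:2612.03185.

\bibitem{BM} A.~Beuckelmann and I.~Moerdijk, \emph{A small catalogue
  of $E_n$-operads}, arXiv:2212.03842.

\bibitem{F} Z.~Fiedorowicz, \emph{The symmetric bar construction},
  preprint.

\bibitem{FL} Z.~Fiedorowicz and J.-L.~Loday, \emph{Crossed simplicial
  groups and their associated homology}, Trans. Amer. Math. Soc.
  \textbf{326} (1991), 57--87.

\bibitem{G} D.~Graves, \emph{E-infinity structure in hyperoctahedral
  homology}, arXiv:2108.05154.

\bibitem{J} A.~Joyal, \emph{Une th\'eorie combinatoire des s\'eries
  formelles}, Adv. Math. \textbf{42} (1981), 1--82.

\bibitem{KM} I.~Kriz and J.~P.~May, \emph{Operads, algebras, modules
  and motives}, Ast\'erisque \textbf{233} (1995).

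\bibitem{ML} S.~Mac~Lane, \emph{Homology}, Springer, 1963.

\bibitem{M1} J.~P.~May, \emph{A general algebraic approach to Steenrod
  operations}, Lecture Notes in Math. \textbf{168}, Springer, 1970,
  153--231.

\bibitem{M2} J.~P.~May, \emph{$E_\infty$ spaces, group completions,
  and permutative categories}, London Math. Soc. Lecture Note Ser.
  \textbf{11}, 1974, 61--93.

\bibitem{PR} T.~Pirashvili and B.~Richter, \emph{Hochschild and cyclic
  homology via functor homology}, $K$-Theory \textbf{25} (2002),
  39--49.

\bibitem{RS} B.~Richter and S.~Sagave, \emph{A strictly commutative
  model for the cochain algebra of a space}, Compos. Math.
  \textbf{156} (2020); arXiv:1801.01060.

\bibitem{S} C.~Schlichtkrull, \emph{Thom spectra that are symmetric
  spectra}, Doc. Math. \textbf{14} (2009); arXiv:0811.0592.

\end{thebibliography}

\end{document}
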